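\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\fm}{\mathfrak m}
\newcommand{\av}{\operatorname{av}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ang}[1]{\langle#1\rangle}
\newcommand{\dual}[2]{\langle #1,\,#2\rangle}
\newcommand{\norm}[2]{\|#1\,|\,#2\|}
\newcommand{\Norm}[2]{\bigl\|\,#1\,\big|\,#2\bigr\|}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Pointwise multipliers]{Pointwise multipliers between arbitrary\\
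Besov and Triebel--Lizorkin spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The pointwise multipliers from $X$ to $Y$ are characterised when each of $X$
and $Y$ is a space $B^s_{p,q}(\Rn)$ or $F^s_{p,q}(\Rn)$. All parameters
$s\in\R$ and $0<p,q\le\infty$ are admitted, with $p<\infty$ for the
$F$-spaces.

It is proved that the three para-products never compensate each other:
multiplication by a distribution is bounded from $X$ to $Y$ only if each of
them is bounded. This gives three necessary and sufficient conditions, in
which only the moduli of the Littlewood--Paley blocks and partial sums of the
multiplier occur. When both smoothness indices are non-zero, the conditions
say that one explicit matrix with non-negative entries is bounded between the
corresponding sequence spaces.

As an application, the multipliers of $F^s_{p,q}$ are described in closed form
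for all $p$ and $q$ and every $s\ne n(\frac1p-1)_+$.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ and $Y$ be quasi-Banach spaces of distributions on $\Rn$. A
distribution $V\in\cS'(\Rn)$ is a \emph{pointwise multiplier} from $X$ to $Y$,
written $V\in M(X,Y)$, when
\begin{equation}\label{mult}
 \norm{Vg}{Y}\le c\,\norm{g}{X}\quad\text{for all } g\in\cS(\Rn).
\end{equation}
The least $c$ is denoted by $\norm{V}{M(X,Y)}$. For example, the converse of
H\"older's inequality gives $M(L_p,L_r)=L_u$ for $1<r\le p<\infty$ and
$\frac1u=\frac1r-\frac1p$, and for the H\"older spaces $M(C^s,C^s)=C^s$.

Both examples belong to the scales of Besov and Triebel--Lizorkin spaces.
Throughout this article
\begin{equation}\label{XY}
 X=B^s_{p,q}(\Rn)\text{ or }F^s_{p,q}(\Rn),\qquad
 Y=B^t_{r,o}(\Rn)\text{ or }F^t_{r,o}(\Rn).
\end{equation}
The two choices are independent, $s,t\in\R$ and $p,q,r,o\in\,]0,\infty]$, and
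the integral-exponent of an $F$-space is finite.

J.~Johnsen \cite{Joh} investigated for which spaces $A$ in these scales the
product
\begin{equation}\label{pi}
 \pi(V,g)=\lim_{k\to\infty}\psi(2^{-k}D)V\cdot\psi(2^{-k}D)g
\end{equation}
is bounded $A\oplus X\to Y$. Here $\psi\in C_0^\infty$ equals $1$ near the
origin, and the limit must not depend on $\psi$. His sufficient conditions
come from separate estimates of the three para-products in
$\pi=\pi_1+\pi_2+\pi_3$, cf.~Section~\ref{prod-sect}. Each such result
exhibits a subspace $A$ of $M(X,Y)$. The underlying problem is to find
$M(X,Y)$ itself, and it leads to the following

\medskip
\textbf{Main questions}:
\begin{itemize}
\item[(I)] \textsl{Does \eqref{mult} imply that $\pi(V,g)$ exists for every
 $g\in X$?}
\item[(II)] \textsl{Does para-multiplication detect every multiplier, or can
 unbounded para-products have a bounded sum?}
\item[(III)] \textsl{Which conditions on the size of $V$ are necessary and
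 sufficient for \eqref{mult}?}
\end{itemize}

To state the answers, let $V_j$ be the Littlewood--Paley blocks of $V$ and
$V^j=V_0+\dots+V_j$. For a dyadic cube $Q$ of side $2^{-j}\le1$ put
\begin{equation}\label{lambda}
 \lambda_Q=\lambda_Q(V)=\sup_Q|V_j|,\qquad
 \Lambda_Q=\Lambda_Q(V)=\sup_Q|V^j|.
\end{equation}
Let $\bx$ and $\by$ be the usual sequence spaces of $X$ and $Y$, and let
$\phi_Q$ be a fixed Schwartz function of integral $1$, translated and dilated
to $Q$; see Section~\ref{not-sect}. Products of sequences are taken
entrywise. The following is obtained.

\begin{enumerate}
\item For \emph{all} spaces in \eqref{XY} the answer to (I) is affirmative
 (Proposition~\ref{exist-prop}). Moreover, $V\in M(X,Y)$ if and only if each
 $\pi_i(V,\cdot)$ is bounded from $X$ to $Y$ (Theorem~\ref{main-thm}).

\item For \emph{all} spaces in \eqref{XY}, $V\in M(X,Y)$ if and only if
 \begin{align}
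  \norm{\Lambda a}{\by}&\le c_1\norm{a}{\bx},\tag{C1}\label{C1}\\
  \Norm{\textstyle\sum_Q\lambda_Qa_Q\phi_Q}{Y}&\le c_2\norm{a}{\bx},
   \tag{C2}\label{C2}\\
  \norm{\lambda\,\Lambda(g)}{\by}&\le c_3\norm{g}{X}\tag{C3}\label{C3}
 \end{align}
 hold for all finitely supported sequences $a$ and all $g\in X$
 (Theorem~\ref{main-thm}). The last condition is an embedding of Carleson
 type, and the second is of the transposed type. Each condition is monotone
 in the numbers \eqref{lambda}.

\item When $s\ne0$ and $t\ne0$, the function spaces can be eliminated. Then
 $V\in M(X,Y)$ if and only if the \emph{positive} operator
 \begin{equation}\label{TV}
  (T_Va)_Q=\Lambda_Qa_Q+\frac1{|Q|}\sum_{R\subseteq Q}|R|\,\lambda_Ra_R
     +\lambda_Q\sum_{P\supseteq Q}a_P
 \end{equation}
 is bounded from $\bx$ to $\by$ (Theorem~\ref{pos-thm}). This is false for
 $X=Y=L_2$.

\item For a wide range of pairs of $F$-spaces the conditions are evaluated in
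 closed form (Theorem~\ref{F-thm}). In particular this is done for
 $X=Y=F^s_{p,q}$ with arbitrary $p$ and $q$ and any $s\ne n(\frac1p-1)_+$
 (Corollary~\ref{F-cor}).
\end{enumerate}

The earlier characterisations concern particular regions of the parameters.
For $X=Y$ and $s>\frac np$ they are due to R.~S.~Strichartz \cite{Str},
J.~Peetre \cite{Pee} and J.~Franke \cite{Fra}, and for general Besov spaces to
V.~K.~Nguyen and W.~Sickel \cite{NS}. Recently M.~Calzi \cite{Cal} treated Lie
groups. For smaller $s>0$, V.~G.~Maz'ya and T.~O.~Shaposhnikova \cite{MS}
described the multipliers in pairs of spaces $W^m_p$, $H^s_p$ and $B^s_{p,p}$
by capacities. Yu.~V.~Netrusov \cite{Net92} treated cases with $p\le1$ and
$s>n(\frac1p-1)$, and Sickel \cite{Sic} the spaces $F^s_{p,q}$ with
$n(\frac1{\min(1,p,q)}-1)<s<\frac np$. Besov spaces with extreme exponents
were studied by H.~Koch and Sickel \cite{KS} and by Y.~Li, Sickel, D.~Yang and
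W.~Yuan \cite{LSYY}.

For $s>0>t$, question (II) is delicate even in Hilbert spaces. Maz'ya and
I.~E.~Verbitsky \cite{MV02,MV04} determined $M(H^s,H^{-s})$ for $s=1$ and
$s=\frac12$ by potential theory; a holomorphic analogue is given in
\cite{ARSW}. Homogeneous $L_2$-Sobolev spaces with $|t|<s<\frac n2$ were
treated by P.~G.~Lemari\'e-Rieusset and S.~Gala \cite{LG}, and P.~Germain
\cite{Ger} compared multipliers with para-multipliers in that scale.
A.~A.~Belyaev and A.~A.~Shkalikov \cite{BS} covered pairs of Bessel potential
spaces under conditions of Strichartz' type.

In comparison, (1)--(3) require no relation between $X$ and $Y$, no lower
bound on the smoothness and no local convexity. Neither capacities nor duality
are used in their proofs. Instead an atomic series for $g$ is cut where its
partial sums pass the heights $2^k$, and the pieces are given independent
random signs. On a cube where the partial sums are large, one piece is large
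and almost constant, so it acts on $V$ like a number. This isolates $\pi_3$,
cf.~Proposition~\ref{stop-prop}.

The limits of the results should also be stated. Only isotropic spaces are
considered. For $s=0$, respectively $t=0$, condition \eqref{C3}, respectively
\eqref{C2}, is in general not simplified further. For Besov spaces, and for
the pairs of $F$-spaces outside Theorem~\ref{F-thm}, no closed formula for the
norm of $T_V$ is claimed.

\section{Notation and preliminaries}\label{not-sect}

The relation $A\lesssim B$ means $A\le cB$, where $c$ depends only on the
parameters and on fixed auxiliary functions, and $A\approx B$ means
$A\lesssim B\lesssim A$. We write $\sigma_p=n(\frac1p-1)_+$ and
$\ang m=1+|m|$. The conjugate exponent is $p'$, with $p'=\infty$ for $p\le1$.
The pairing $\dual\cdot\cdot$ is bilinear, $\av_Ef$ is the mean value of $f$
over $E$, and $\mathcal Fu(\xi)=\int e^{-ix\cdot\xi}u(x)\,dx$. The support of
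$\mathcal Fu$ is called the spectrum of $u$.

\subsection{The spaces}
Fix a radial $\Psi_0\in C_0^\infty(\Rn)$ that equals $1$ for
$|\xi|\le\frac{11}{40}$ and $0$ for $|\xi|\ge\frac{13}{40}$. Let
$\Psi_j=\Psi_0(2^{-j}\cdot)$ for $j\ge0$, $\Psi_j=0$ for $j<0$, and
\[
 \Phi_j=\Psi_j-\Psi_{j-1},\qquad u_j=\Phi_j(D)u,\qquad u^j=\Psi_j(D)u .
\]
For a sequence of functions $(f_j)_{j\ge0}$, let $\norm{(f_j)}{\bx}$ be the
quasi-norm of $(2^{js}f_j)$ in $\ell_q(L_p)$ if $X=B^s_{p,q}$, and in
$L_p(\ell_q)$ if $X=F^s_{p,q}$. Then $\norm gX=\norm{(g_j)}{\bx}$ by
definition. In the same way $\by$ is associated with $Y$.

A number $\rho$ with $0<2\rho<\min(1,p,q,r,o)$ is fixed. By Minkowski's
inequality,
\begin{equation}\label{convex}
 \Norm{\textstyle\sum_k|f^{(k)}|}{\by}^\rho\le\sum_k\norm{f^{(k)}}{\by}^\rho,
 \qquad
 \Norm{(\E|f|^\rho)^{1/\rho}}{\by}^\rho\le\E\norm f\by^\rho ,
\end{equation}
the latter for random sequences $f$. Applied to shifts of the index, the first
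inequality gives Hardy's inequalities
\begin{equation}\label{hardy}
 \begin{aligned}
 \Norm{(\textstyle\sum_{i\le j}|f_i|)_j}{\by}&\lesssim\norm f\by
   &&\text{for } t<0,\\
 \Norm{(\textstyle\sum_{i\ge j}|f_i|)_j}{\by}&\lesssim\norm f\by
   &&\text{for } t>0.
 \end{aligned}
\end{equation}
The same holds for $\bx$. Three standard facts will be used, for $X$ as well
as for $Y$.

\emph{Fatou's property.} If $f^{(k)}\to f$ in $\cS'$, then
$\norm fY\le\liminf\norm{f^{(k)}}Y$.

\emph{Peetre's inequality} \cite[1.4.1, 1.6.2]{T83}. If $f_j$ has spectrum in
$\{|\xi|\le c2^j\}$ and $N>n/\rho$, then
$f_j^*(x)=\sup_y|f_j(y)|(1+2^j|x-y|)^{-N}$ satisfies
$\norm{(f^*_j)}{\by}\lesssim\norm{(f_j)}{\by}$.

\emph{Yamazaki's theorem} \cite{Yam}, \cite[Thm.~2.1]{Joh}. Suppose in
addition that $|\xi|\ge2^j/c$ on the spectrum of $f_j$ for $j\ge1$, and that
$\norm{(f_j)}\by<\infty$. Then $\sum f_j$ converges in $\cS'$ and
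$\norm{\sum f_j}Y\lesssim\norm{(f_j)}\by$.

\subsection{Sequence spaces}
Let $\cQ_j$ be the set of half-open dyadic cubes of side $2^{-j}$, and
$\cQ=\bigcup_{j\ge0}\cQ_j$. A cube $Q$ has level $j(Q)$, side $\ell(Q)$ and
centre $x_Q$. Its concentric dilates are written $3Q$ etc., and $Q+m$ stands
for $Q+\ell(Q)m$ when $m\in\Z^n$.

A sequence $a=(a_Q)_{Q\in\cQ}$ is identified with the step functions
$a_j=\sum_{Q\in\cQ_j}a_Q1_Q$. In this way $\bx$ becomes the sequence space
$b^s_{p,q}$ or $f^s_{p,q}$. By monotone convergence, estimates of positive
operators need only be proved for finitely supported sequences.

The quantity
\[
 d(Q,R)=\frac{\max(\ell(Q),\ell(R))+|x_Q-x_R|}{\min(\ell(Q),\ell(R))}
\]
satisfies $d(Q,R)\le2d(Q,P)d(P,R)$. We fix $N>n/\rho$ so large that
\begin{equation}\label{sharp}
 a\mapsto a^\sharp,\qquad a^\sharp_Q=\sum_R d(Q,R)^{-N}|a_R|,
\end{equation}
is bounded on $\bx$ and on $\by$. This is possible by the boundedness of
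almost diagonal matrices, cf.~\cite[Thm.~3.3]{FJ} and \cite{Kyr}. A sequence
$a\ge0$ is called \emph{regular} if $a_Q\le(2d(Q,R))^Na_R$ for all $Q$ and
$R$. For every $a\in\bx$, the sequence $a^\sharp$ is a regular majorant of
$|a|$.

The following operators will be needed:
\begin{align*}
 (Ia)_Q&=\sum_{P\supseteq Q}a_P,&
 (I^*a)_P&=\sum_{Q\subseteq P}\frac{|Q|}{|P|}a_Q,\\
 (I_\infty a)_Q&=\max_{P\supseteq Q}|a_P|,&
 (E^\gamma_la)_P&=\bigl(\av_P|a_{j(P)+l}|^\gamma\bigr)^{1/\gamma},
\end{align*}
and $Ja=\sum_{l\ge0}2^{-l}E^1_la$. Note that $I^*|a|=\sum_{l\ge0}E^1_la$. For
regular $a$,
\begin{equation}\label{shift}
 a_Q\lesssim\ang m^Na_{Q+m},\qquad
 (I_\infty a)_Q\lesssim\ang m^N(I_\infty a)_{Q+m}.
\end{equation}

Finally, $\phi=\mathcal F^{-1}\Psi_2$, and $\omega\in\cS$ is a non-negative
function with $\omega\ge1$ on $[-1,1]^n$ and spectrum in
$\{|\xi|\le\frac14\}$. We put $\phi_Q(x)=\phi((x-x_Q)/\ell(Q))$, and define
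$\omega_Q$ likewise.

\subsection{Atoms}
A \emph{$K$-bump} at $Q$ is a function $\theta\in C^\infty$ that vanishes
outside $7Q$ and satisfies $|D^\alpha\theta|\le\ell(Q)^{-|\alpha|}$ for
$|\alpha|\le K$. It is \emph{narrow} if it vanishes outside $3Q$. It is a
\emph{$K$-atom} if $j(Q)=0$, or if $\int x^\alpha\theta\,dx=0$ for
$|\alpha|\le K$. We fix an integer $K>N$ so large that all families of
$K$-atoms $\theta_Q$ satisfy
\begin{equation}\label{atoms}
 \Norm{\textstyle\sum a_Q\theta_Q}{X}\lesssim\norm a\bx,\qquad
 \Norm{(|Q|^{-1}\dual f{\theta_Q})_Q}{\by}\lesssim\norm fY ,
\end{equation}
cf.~\cite{FJ} and \cite[Thms.~1.7 and 1.15]{T08}. The next lemma records the
construction of M.~Frazier and B.~Jawerth.

\begin{lem}\label{dec-lem}
For $g\in X$ there are narrow $K$-atoms $\theta_Q$ and a regular sequence $a$
such that $\norm a\bx\lesssim\norm gX$ and
$g_j=\sum_{Q\in\cQ_j}a_Q\theta_Q$ for each $j$.
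\end{lem}
\begin{proof}
Take an even $\eta_0\ge0$ in $C_0^\infty(\{|x|<1\})$ with integral $1$, and
let $\eta_j=2^{jn}(\Delta^K\eta_0)(2^j\cdot)$ for $j\ge1$. Since
$\mathcal F\eta_j\ne0$ on $\supp\Phi_j$, one has $g_j=\eta_j*h_j$ with
$|h_j|\lesssim g_j^*$. The function $\eta_j*(1_Qh_j)$ is a narrow $K$-atom
times $b_Q=c\sup_Q|h_j|$, and $b_j\lesssim g_j^*$. Now take $a=b^\sharp$ and
multiply the atoms by $b_Q/a_Q$.
\end{proof}

Let $a$ be regular, let $\theta_R$ be narrow $K$-bumps, and put
\begin{equation}\label{G}
 G_j=\sum_{j(R)\le j}a_R\theta_R,\qquad G_{-1}=0 .
\end{equation}
Let $Q\in\cQ_j$ and $|x-x_Q|\le c2^{-j}$. The level of a cube $P\supseteq Q$
contributes $O(\ell(P)^{-|\alpha|}a_P)$ to $D^\alpha G_j(x)$. Hence
$|G_j(x)-G_{j-1}(x)|\lesssim a_Q$ and, because $K>N$,
\begin{equation}\label{DG}
 2^{-j|\alpha|}|D^\alpha G_j(x)|\lesssim
 \begin{cases}(I_\infty a)_Q&\text{for }1\le|\alpha|\le K,\\
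 a_Q&\text{for }|\alpha|=K.\end{cases}
\end{equation}

For $f\in\cS'$, let $w_Q(f)$, $v_Q(f)$ and $\bar v_Q(f)$ be the suprema of
$|Q|^{-1}|\dual f\theta|$ over the narrow $K$-bumps, the narrow $K$-atoms and
the narrow $2K$-atoms at $Q$, respectively. Thus $\bar v\le v\le w$.

\begin{lem}\label{conv-lem}
For every $L>0$,
\[
 \Lambda_Q(f)\lesssim\sum_{m\in\Z^n}\ang m^{-L}w_{Q+m}(f),\qquad
 \lambda_Q(f)\lesssim\sum_{m\in\Z^n}\ang m^{-L}\bar v_{Q+m}(f).
\]
In particular $\norm fY\lesssim\norm{\bar v(f)}\by$.
\end{lem}
\begin{proof}
For $x\in Q\in\cQ_j$, both $f^j(x)$ and $f_j(x)$ have the form
$|Q|^{-1}\dual f{\varphi(2^j(\cdot-x_Q))}$ with $\varphi$ in a bounded subset
of $\cS$. Let $1=\sum_m\zeta(\cdot-m)$ with $\zeta\in C_0^\infty([-1,1]^n)$.
The expansion $\varphi=\sum\varphi\,\zeta(\cdot-m)$ gives the first estimate,
and also the second for $j=0$. For $f_j$ with $j\ge1$ one has
$\varphi=\Delta^{K+1}\tilde\varphi$ with $\tilde\varphi$ in a bounded subset
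of $\cS$. Then $\varphi=\sum\Delta^{K+1}(\tilde\varphi\,\zeta(\cdot-m))$,
where each term has vanishing moments up to order $2K$.
\end{proof}

\section{Products with a multiplier}\label{prod-sect}

The para-multiplication operators are used with the grouping
\begin{equation}\label{para}
 \begin{gathered}
 \pi_1(V,g)=\sum_jV^{j-2}g_j,\qquad \pi_3(V,g)=\sum_jV_jg^{j-2},\\
 \pi_2(V,g)=\sum_jV_j(g_{j-1}+g_j+g_{j+1}).
 \end{gathered}
\end{equation}
The terms of $\pi_1$ and $\pi_3$ satisfy the spectral conditions in Yamazaki's
theorem. The $j$th term of $\pi_2$ has spectrum in $\{|\xi|\le2^j\}$. When
$\pi_1$ is summed over $j\le k+1$ and the other two series over $j\le k$, the
total is $V^kg^{k+1}$. For $g\in\cS$ this tends to $Vg$ in $\cS'$.

Although $\cS$ need not be dense in $X$, the inequality \eqref{mult} is enough
to define the product on all of $X$.

\begin{prop}\label{exist-prop}
Let $V\in M(X,Y)$ and $g\in X$, and let $\psi,\tilde\psi\in C_0^\infty$ equal
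$1$ near the origin. Then
\[
 \psi(2^{-k}D)V\cdot\tilde\psi(2^{-k}D)g\longrightarrow\sum_jVg_j
 \quad\text{in }\cS' .
\]
In particular $\pi(V,g)$ exists, and
$\norm{\pi(V,g)}Y\lesssim\norm V{M(X,Y)}\norm gX$.
\end{prop}
\begin{proof}
Let $\norm V{M(X,Y)}=1$. Consider a finite sum $u=\sum f_j$, where $f_j$ has
spectrum in $\supp\Phi_j$. We apply \eqref{mult} and Yamazaki's theorem to
$\omega(\varepsilon\cdot)u\in\cS$ and let $\varepsilon\to0$. Fatou's property
gives $\norm{Vu}Y\lesssim\norm{(f_j)}\bx$. The $f_j$ may be multiplied by
unimodular constants, so there is a continuous seminorm $\nu$ on $\cS$ with
\begin{equation}\label{abs}
 \sum_j|\dual{Vf_j}\varphi|\le\nu(\varphi)\norm{(f_j)}\bx .
\end{equation}
This extends to infinite sequences. Hence $\sum Vg_j$ converges in $\cS'$, and
its quasi-norm in $Y$ is $\lesssim\norm gX$.

For $y\in\Rn$ put $f_{j,k}=(\tilde\psi(2^{-k}D)g_j)(\cdot+2^{-k}y)$ and
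$\varphi_k=\varphi(\cdot+2^{-k}y)$. Then
\[
 \dual{\psi(2^{-k}D)V\cdot\tilde\psi(2^{-k}D)g}{\varphi}
 =\int\mathcal F^{-1}\psi(y)\sum_j\dual{Vf_{j,k}}{\varphi_k}\,dy .
\]
Since $f_{j,k}=0$ unless $j\le k+c$, one has
$|f_{j,k}|\lesssim\ang y^Ng_j^*$ for all $k$. In \eqref{abs} the index $k$ may
depend on $j$, and therefore
\[
 \sum_j\sup_k|\dual{Vf_{j,k}}\varphi|\lesssim\nu(\varphi)\ang y^N\norm gX .
\]
For fixed $y$ we have $\nu(\varphi_k-\varphi)\to0$, and
$\dual{Vf_{j,k}}\varphi\to\dual{Vg_j}\varphi$ for each $j$. So the sum in the
integrand tends to $\sum_j\dual{Vg_j}\varphi$. It is also bounded by a fixed
power of $\ang y$, and the claim follows by dominated convergence.
\end{proof}

\section{Necessary conditions for multipliers}\label{nec-sect}

In this section $\norm V{M(X,Y)}=1$, and $w$, $v$ and $\bar v$ refer to $V$.
The first lemma allows each coefficient of the product to be tested against
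its own part of an atomic sum.

\begin{lem}\label{sel-lem}
Let $\theta_Q$ and $\psi_Q$ be $K$-atoms. Let $\mathcal R_k$ be disjoint
subsets of a finite set of cubes, and put
$U_k=\sum_{R\in\mathcal R_k}a_R\theta_R$. Then every choice of indices $k(Q)$
satisfies
\[
 \Norm{(|Q|^{-1}\dual{VU_{k(Q)}}{\psi_Q})_Q}{\by}\lesssim\norm a\bx .
\]
\end{lem}
\begin{proof}
Let $g=\sum\epsilon_kU_k$ with independent random signs $\epsilon_k$. Since
$\max(|z+z'|,|z-z'|)\ge|z|$, one has
$|\dual{VU_{k(Q)}}{\psi_Q}|^\rho\le2\,\E|\dual{Vg}{\psi_Q}|^\rho$. It remains
to use \eqref{convex}, \eqref{atoms} and \eqref{mult}.
\end{proof}

\begin{lem}\label{three-lem}
For all $a\in\bx$,
\[
 \norm{wa}\by+\norm{v\,I_\infty a}\by+\norm{J(va)}\by\lesssim\norm a\bx .
\]
\end{lem}
\begin{proof}
Let $a\ge0$ have finite support. Finitely many moments of a function can be
changed at will by adding a test function supported in a given open set. So
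there are functions $\chi_Q$, equal to a fixed multiple of $K$-atoms, with
$\chi_Q=1$ on $3Q$ and $\chi_Q=0$ outside $5Q$.

Let $\varphi_Q$ be narrow $K$-bumps. By correcting their moments in
$7Q\setminus5Q$ we get bounded multiples $\psi_Q$ of $K$-atoms with
$\chi_Q\psi_Q=\varphi_Q$. Lemma~\ref{sel-lem}, with $U_Q=a_Q\chi_Q$ and
$k(Q)=Q$, estimates the sequence $a_Q|Q|^{-1}\dual V{\varphi_Q}$. As the
$\varphi_Q$ are arbitrary, $w$ is bounded on each $\cQ_j$ and the estimate of
$wa$ follows.

Next choose narrow $K$-atoms with $|Q|^{-1}\dual V{\theta_Q}\ge v_Q/2$. For
$Q\subseteq P$ one has $\chi_P\theta_Q=\theta_Q$. The second term is therefore
estimated by Lemma~\ref{sel-lem} with $U_P=a_P\chi_P$ and $\psi_Q=\theta_Q$,
when $k(Q)$ is a cube $P\supseteq Q$ with maximal $a_P$.

Finally fix $l\ge0$, and let $U_P$ be the sum of $a_Q\theta_Q$ over the cubes
$Q\subseteq P$ of level $j(P)+l$. Then
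$|P|^{-1}\dual{VU_P}{\chi_P}\ge\frac12E^1_l(va)_P$. Hence
$\norm{E^1_l(va)}\by\lesssim\norm a\bx$ uniformly in $l$, and \eqref{convex}
gives the last estimate.
\end{proof}

These three quantities will control the errors that arise when a smooth factor
is replaced by its value at the centre of a cube.

\begin{lem}\label{freeze-lem}
Let $\theta$ be a narrow $2K$-atom at $Q$, and let $u\in C^\infty$. Suppose
that on $3Q$ the functions $\ell(Q)^{|\alpha|}|D^\alpha u|$ are at most $A$
for $1\le|\alpha|<K$ and at most $B$ for $|\alpha|=K$. Then
\[
 |Q|^{-1}\bigl|\dual V{u\theta}-u(x_Q)\dual V\theta\bigr|\lesssim Av_Q+Bw_Q .
\]
\end{lem}
\begin{proof}
Let $T$ be the Taylor polynomial of $u$ of degree $K-1$ at $x_Q$. Then
$(T-u(x_Q))\theta$ is $cA$ times a narrow $K$-atom. By Taylor's formula,
$(u-T)\theta$ is $cB$ times a narrow $K$-bump.
\end{proof}

The next result is the central step.

\begin{prop}\label{stop-prop}
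Let $a\in\bx$, let $\theta_R$ be narrow $K$-atoms, and define $G_j$ by
\eqref{G}. Then
\[
 \Norm{(\bar v_Q\,G_{j(Q)}(x_Q))_Q}{\by}\lesssim\norm a\bx .
\]
\end{prop}
\begin{proof}
After passing to $a^\sharp$ and rescaling the atoms, $a$ is regular. Put
$A=I_\infty a$.

$1^\circ$ \emph{Reduction to nested supports.} For $R\in\cQ_j$ write
$3R=2^{-j}(m+[0,3[^n)$. There is exactly one $e\in\{0,1,2\}^n$ with
$m\equiv2^je$ modulo $3$, and we call it the class of $R$. The cubes $3R$ of
class $e$ and level $j$ are the sets $e+3\cdot2^{-j}(m'+[0,1[^n)$,
$m'\in\Z^n$. They form a partition of $\Rn$, which is refined as $j$
increases. By \eqref{convex} we may assume that only one class occurs in the
sum, and $R$ is from now on taken from that class.

Let $R_i(x)$ be the cube of level $i$ with $x\in3R_i(x)$. By \eqref{DG} there
is a constant $c_0$ such that
\begin{equation}\label{osc}
 |G_i(z)-G_i(x_Q)|+|G_i(x_Q)-G_{i-1}(x_Q)|\le c_0A_Q
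\end{equation}
whenever $0\le i\le j(Q)$, $x\in3Q$ and $z\in3R_i(x)$.

$2^\circ$ \emph{The pieces.} The function
\[
 H_j(x)=\max_{0\le i\le j}\ \sup_{3R_i(x)}|G_i|
\]
increases with $j$. It has a constant value $H_R$ on $3R$ when $j(R)=j$. For
$k\in\Z$ let
\[
 \mathcal R_k=\{\,R\mid 2^k<H_R\le2^{k+1}\,\},\qquad
 U_k=\sum_{R\in\mathcal R_k}a_R\theta_R .
\]

The cubes with $|G_{j(Q)}(x_Q)|\le16c_0A_Q$ are covered by
Lemma~\ref{three-lem}. For any other cube $Q\in\cQ_j$, define $k=k(Q)$ by
\[
 2^{k+2}<|G_j(x_Q)|\le2^{k+3},
\]
so that $c_0A_Q<2^{k-1}$. By \eqref{osc}, $H_j\ge|G_j|>2^{k+1}$ on $3Q$.
Consequently every $R\in\mathcal R_k$ with $3R\cap3Q\ne\emptyset$ has level
$j(R)<j$. So on $3Q$ the sum $U_k$ is finite and satisfies the estimates
\eqref{DG}.

Let $\sigma$ and $\tau$ be the first indices $i\ge0$ for which $H_i(x_Q)$
exceeds $2^k$ and $2^{k+1}$, respectively. Then $\sigma\le\tau\le j$ and
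\[
 U_k(x_Q)=G_{\tau-1}(x_Q)-G_{\sigma-1}(x_Q).
\]
Here $|G_{\sigma-1}(x_Q)|\le2^k$. The minimality of $\tau$ gives
$\sup_{3R_\tau(x_Q)}|G_\tau|>2^{k+1}$, and hence
$|G_{\tau-1}(x_Q)|>2^{k+1}-c_0A_Q$ by \eqref{osc}. Thus
\begin{equation}\label{large}
 |U_k(x_Q)|>2^{k-1}\ge\tfrac1{16}|G_j(x_Q)|.
\end{equation}

$3^\circ$ \emph{Testing.} Choose narrow $2K$-atoms with
$|Q|^{-1}|\dual V{\psi_Q}|\ge\bar v_Q/2$. Lemma~\ref{freeze-lem} and
\eqref{large} yield
\[
 \bar v_Q|G_j(x_Q)|\lesssim|Q|^{-1}|\dual V{U_{k(Q)}\psi_Q}|+v_QA_Q+w_Qa_Q .
\]
It suffices to treat finitely many $Q$ at a time. Then we retain only those
$R\in\mathcal R_k$ for which $3R$ meets $3Q$ for one of these cubes with
$k(Q)=k$. This leaves finitely many $R$ and does not change any
$U_{k(Q)}\psi_Q$. Now Lemmas~\ref{sel-lem} and \ref{three-lem} apply.
\end{proof}

With the low frequencies of $g$ under control, the high frequencies can be
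reached by subtraction.

\begin{lem}\label{synth-lem}
If $a$ has finite support, $|c|\le\bar v|a|$ and $m\in\Z^n$, then
\[
 \Norm{\textstyle\sum_Qc_Q\phi_{Q+m}}{Y}\lesssim\ang m^{N+1}\norm a\bx .
\]
\end{lem}
\begin{proof}
After doubling $a$, there are narrow $2K$-atoms with
$c_Q=a_Q|Q|^{-1}\dual V{\theta_Q}$. Let $g=\sum a_Q\theta_Q$, with partial
sums $G_j$ as in \eqref{G}. For arbitrary narrow $2K$-atoms $\psi_P$ put
\[
 \gamma_P=\sum_{j(Q)>j(P)}\frac{|Q|}{|P|}\,c_Q\,\psi_P(x_Q).
\]
We first show that $\norm\gamma\by\lesssim\norm a\bx$. For $P\in\cQ_j$,
\begin{equation}\label{split}
 |P|^{-1}\dual{Vg}{\psi_P}=|P|^{-1}\dual V{G_j\psi_P}
 +|P|^{-1}\sum_{j(Q)>j}a_Q\dual V{\psi_P\theta_Q}.
\end{equation}
The left-hand side is controlled in $\by$ by \eqref{atoms} and \eqref{mult}.
By Lemma~\ref{freeze-lem} and \eqref{DG}, the first term on the right is
\[
 O\bigl(\bar v_P|G_j(x_P)|+v_P(I_\infty a^\sharp)_P+w_Pa^\sharp_P\bigr),
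\]
so it is controlled by Proposition~\ref{stop-prop} and Lemma~\ref{three-lem}.

In the last sum only cubes $Q\subset5P$ occur. For $j(Q)=j+l$,
Lemma~\ref{freeze-lem} applies at $Q$ with $u=\psi_P$, $A=2^{-l}$ and
$B=2^{-lK}$. Hence the last term of \eqref{split} equals
$\gamma_P+O(J(va)^\sharp_P+(wa)^\sharp_P)$, and Lemma~\ref{three-lem} gives
the claim on $\gamma$.

Now let $f=\sum c_Q\phi_{Q+m}$. For $j(Q)\le j(P)$ the moment conditions on
$\psi_P$ give
\[
 |P|^{-1}|\dual{\phi_{Q+m}}{\psi_P}|\lesssim d(P,Q+m)^{-N}
 \lesssim\ang m^Nd(P,Q)^{-N}.
\]
For $j(Q)>j(P)$ we write
\[
 \dual{\phi_{Q+m}}{\psi_P}=|Q|\int\phi(z)\,\psi_P(x_Q+\ell(Q)(m+z))\,dz .
\]
Since $\int\phi=1$, the mean value theorem shows that this differs from
$|Q|\psi_P(x_Q)$ by at most a constant times
\[
 \ang m^{N+1}|Q|\,\frac{\ell(Q)}{\ell(P)}
 \Bigl(1+\frac{|x_Q-x_P|}{\ell(P)}\Bigr)^{-N}.
\]
Summation over $Q$ yields
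$|P|^{-1}\dual f{\psi_P}=\gamma_P+O(\ang m^{N+1}(Jc)^\sharp_P)$. Here
$Jc\le J(va)$. As the $\psi_P$ are arbitrary,
$\norm{\bar v(f)}\by\lesssim\ang m^{N+1}\norm a\bx$, and Lemma~\ref{conv-lem}
completes the proof.
\end{proof}

\begin{thm}\label{nec-thm}
If $\norm V{M(X,Y)}=1$, then \eqref{C1}, \eqref{C2} and \eqref{C3} hold with
constants $\lesssim1$. Moreover,
\begin{equation}\label{supineq}
 \norm{\lambda\,I_\infty a}\by\lesssim\norm a\bx .
\end{equation}
\end{thm}
\begin{proof}
For regular $a$, Lemma~\ref{conv-lem} and \eqref{shift} give
$\Lambda a\lesssim(wa)^\sharp$ and
$\lambda\,I_\infty a\lesssim(v\,I_\infty a)^\sharp$. So \eqref{C1} and
\eqref{supineq} follow from Lemma~\ref{three-lem}.

For \eqref{C3}, decompose $g$ by Lemma~\ref{dec-lem}, so that $g^j=G_j$. By
\eqref{DG} and \eqref{shift},
\[
 \Lambda_Q(g)\le|G_j(x_{Q+m})|+c\ang m^{N+1}(I_\infty a)_{Q+m}
 \quad\text{for }Q\in\cQ_j .
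\]
Thus $\lambda\Lambda(g)\lesssim b^\sharp$, where
$b_Q=\bar v_Q|G_{j(Q)}(x_Q)|+v_Q(I_\infty a)_Q$. This sequence is estimated by
Proposition~\ref{stop-prop} and Lemma~\ref{three-lem}.

For \eqref{C2}, Lemma~\ref{conv-lem} allows us to write
$\lambda_Qa_Q=\sum_m\ang m^{-L}c^{(m)}_{Q+m}$ with
$|c^{(m)}_Q|\lesssim\bar v_Q|a_{Q-m}|$. Then
\[
 \sum_Q\lambda_Qa_Q\phi_Q=\sum_m\ang m^{-L}\sum_Qc^{(m)}_Q\phi_{Q-m}.
\]
Since $|a_{Q-m}|\le\ang m^Na^\sharp_Q$, Lemma~\ref{synth-lem} bounds the inner
sum in $Y$ by $c\ang m^{2N+1}\norm a\bx$. For large $L$ one can sum over $m$
by \eqref{convex}.
\end{proof}

\begin{rem}
Averaging over signs is the classical way to extract diagonal blocks of an
operator, cf.~\cite[1.c.8]{LT}. The splitting of the cubes $3R$ into $3^n$
nested families is taken from \cite{Wil}. Cutting at the heights $2^k$ is
modelled on Maz'ya's truncations and on stopped martingales. It is applied
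here to the coefficients instead of to the function, and this is why no
restriction on $s$, $p$ or $q$ arises.
\end{rem}

\section{Para-multiplication and sufficient conditions}\label{suff-sect}

The conditions of Theorem~\ref{nec-thm} are exactly what the three series in
\eqref{para} require. This settles (II) and gives the general answer to (III).

\begin{thm}\label{main-thm}
Let $X$ and $Y$ be any spaces as in \eqref{XY}, and let $V\in\cS'(\Rn)$. Then
the following are equivalent.
\begin{itemize}
\item[(a)] $V\in M(X,Y)$.
\item[(b)] For $i=1$, $2$ and $3$, the series $\pi_i(V,g)$ converges in $\cS'$
 for every $g\in X$, and $\pi_i(V,\cdot)\colon X\to Y$ is bounded.
\item[(c)] The conditions \eqref{C1}, \eqref{C2} and \eqref{C3} hold.
\end{itemize}
Moreover, the best constants satisfy $\norm V{M(X,Y)}\approx c_1+c_2+c_3$.
\end{thm}
\begin{proof}
Clearly (b) implies (a), and (a) implies (c) by Theorem~\ref{nec-thm}. Assume
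(c). For regular $a$ one has $a_j\approx a_{j+1}$ pointwise. As
$V_j=V^j-V^{j-1}$, it follows that
$(\lambda a)_j\lesssim(\Lambda a)_j+(\Lambda a)_{j-1}$. Hence \eqref{C1}
implies
\begin{equation}\label{diag}
 \norm{\lambda a}\by\lesssim c_1\norm a\bx\quad\text{for all }a\in\bx .
\end{equation}

Given $g\in X$, take $a$ from Lemma~\ref{dec-lem}, so that
$|g_j|\lesssim a_j$. Then
\[
 |V^{j-2}g_j|\lesssim(\Lambda a)_{j-2},\qquad
 |V_jg^{j-2}|\lesssim(\lambda\Lambda(g))_j+(\lambda a)_j .
\]
By Yamazaki's theorem, $\pi_1(V,g)$ and $\pi_3(V,g)$ converge, with
quasi-norms $\lesssim(c_1+c_3)\norm gX$ in $Y$.

The $j$th term $f_j$ of $\pi_2(V,g)$ has spectrum in $\{|\xi|\le2^j\}$. Now
$\mathcal F\phi$ equals $1$ near the unit ball and vanishes for
$|\xi|\ge\frac{13}{10}$. So the sampling theorem gives
\[
 f_j=\sum_{Q\in\cQ_j}f_j(x_Q)\phi_Q\quad\text{in }\cS',\qquad
 \text{where }|f_j(x_Q)|\lesssim\lambda_Qa_Q .
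\]
By \eqref{C2} and Fatou's property, all partial sums of $\pi_2(V,g)$ have
quasi-norms $\lesssim c_2\norm gX$ in $Y$.

For $g\in\cS$ we have $V^kg^{k+1}\to Vg$, so Fatou's property gives (a) with
the stated bound. Then $V^kg^{k+1}$ converges for every $g\in X$ by
Proposition~\ref{exist-prop}. Hence $\pi_2(V,g)$ converges too, and (b)
follows.
\end{proof}

\begin{rem}
If $V\in M(X,Y)$, then every $\tilde V$ that satisfies \eqref{C1} and
$\lambda(\tilde V)\le\lambda(V)$ is a multiplier as well. For $X=Y$, condition
\eqref{C1} just means $V\in L_\infty$. So within $L_\infty$, the multipliers
of any $B^s_{p,q}$ or $F^s_{p,q}$ are determined by the moduli $|V_j|$.
\end{rem}

\section{Reduction to a positive matrix}\label{pos-sect}

Cancellations are still present in the sum in \eqref{C2}, and in the partial
sums of $g$ in \eqref{C3}. In this section the two conditions are compared
with
\begin{align}
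 \norm{I^*(\lambda a)}\by&\le c\norm a\bx\quad\text{for }a\ge0,
  \tag{C2$^+$}\label{C2+}\\
 \norm{\lambda\,Ia}\by&\le c\norm a\bx\quad\text{for }a\ge0.
  \tag{C3$^+$}\label{C3+}
\end{align}
The main obstacle concerns \eqref{C3+}. When $p<1$ or $q<1$, a sum of positive
bumps with coefficients in $\bx$ need not belong to $X$, even if $s>0$. The
coefficients must then be redistributed before they can be used for testing.

\subsection{Sums of bumps}
For $\eta\in\cS$ and $j(R)\ge j$, the convolution of $2^{jn}\eta(2^j\cdot)$
with $\phi_R$ is $O(2^{jn}|R|(1+2^j|x-x_R|)^{-N})$. Therefore
\begin{equation}\label{kernel}
 \Bigl|2^{jn}\eta(2^j\cdot)*\sum_{j(R)\ge j}c_R\phi_R\Bigr|
 \lesssim(I^*|c|)^\sharp_j ,
\end{equation}
and the same holds with $\omega_R$ in place of $\phi_R$.

\begin{lem}\label{bump-lem}
Let $c$ have finite support, and let $f=\sum c_Q\phi_Q$. Then
$\norm fY\lesssim\norm{I^*|c|}\by$. If $c\ge0$ and $t\ne0$, then also
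\[
 \norm{I^*c}\by\lesssim\norm fY+\norm c\by .
\]
\end{lem}
\begin{proof}
The cubes of level $\le j-4$ do not contribute to $f_j=\Phi_j(D)f$, and those
of levels $j-3$, $j-2$ and $j-1$ contribute $O(c^\sharp_j)$. So the first
claim follows from \eqref{kernel}.

For the second, put
\[
 \mu_j=\sum_{j(Q)\ge j}|Q|c_Q\delta_{x_Q},\qquad F_j=\Psi_j(D)\mu_j .
\]
Since $\phi_Q=\Psi_{j(Q)+2}(D)(|Q|\delta_{x_Q})$, one has
$f_j=\Phi_j(D)\mu_j+O(c^\sharp_j)$. Hence
\[
 F_j-F_{j-1}=f_j+O(c^\sharp_j).
\]
Here $F_j=0$ for $j=-1$ and for all large $j$. We sum the differences from
below if $t<0$ and from above if $t>0$. In both cases \eqref{hardy} gives
$\norm{(F_j)}\by\lesssim\norm fY+\norm c\by$. Finally $\mu_j\ge0$, so
\[
 (I^*c)_j\le2^{jn}\omega(2^j\cdot)*\mu_j=2^{jn}\omega(2^j\cdot)*F_j
 \lesssim F_j^*,
\]
and Peetre's inequality applies.
\end{proof}

\begin{lem}\label{test-lem}
If $\norm V{M(X,Y)}=1$ and $a\ge0$, then
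$\norm{\lambda\,Ia}\by\lesssim\norm{I^*a}\bx$.
\end{lem}
\begin{proof}
Let $a$ have finite support and put $g=\sum a_P\omega_P$. One has
$\Psi_j(D)\omega_P=\omega_P$ for $j(P)\le j$, and $\omega_P\ge1_P$. So
\eqref{kernel} gives
\[
 |g_j|\lesssim(I^*a)^\sharp_j,\qquad Ia\le\Lambda(g)+c(I^*a)^\sharp .
\]
Now use \eqref{C3} and \eqref{diag}.
\end{proof}

\subsection{Redistribution of coefficients}
For a sequence $c\ge0$, a cube is called \emph{principal} if, for some
$k\in\Z$, it is maximal among the cubes $P$ with $c_P>2^k$. Every $P$ with
$c_P>0$ lies in a principal cube $S$ with $c_P\le2c_S$. Along a chain of
principal cubes, the values $c_S$ lie in different intervals
$]2^k,2^{k+1}]$. Hence, for every $\gamma>0$,
\begin{equation}\label{princ}
 \sum_{S\text{ principal}}c_S^\gamma1_S\lesssim\sup_jc_j^\gamma .
\end{equation}

Let $s>0$ and $0\le a\in f^s_{p,\infty}$. Put $c_j=2^{js}a_j$, and let $a'$ be
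the restriction of $a$ to the principal cubes of $c$. By \eqref{princ} and
summation of a geometric series,
\begin{equation}\label{aprime}
 Ia\lesssim Ia',\qquad I_\infty a\le2I_\infty a',\qquad
 \norm{a'}{f^s_{p,\gamma}}\lesssim\norm a{f^s_{p,\infty}}
\end{equation}
for every $\gamma>0$. A majorant of $a$ is defined by
\begin{equation}\label{acirc}
 F=\sup_jc_j,\qquad h_R=(\av_RF^{2\rho})^{1/(2\rho)},\qquad
 a^\circ_R=\ell(R)^sh_R .
\end{equation}
Then $a\le a^\circ$, and
$\norm{a^\circ}{f^s_{p,\infty}}\lesssim\norm a{f^s_{p,\infty}}$ by the maximal
theorem.

The next lemma shows that the sum-exponent is irrelevant for sequences whose
averages decay.

\begin{lem}\label{thin-lem}
Let $0<r<\infty$, $0<o\le\infty$, $0<\rho<\min(1,r,o)$ and $c\ge0$. Then
\begin{equation}\label{garsia}
 \norm c{f^0_{r,o}}^\rho\lesssim\sum_{l\ge0}
 \norm{E^\rho_lc}{f^0_{r,\infty}}^\rho .
\end{equation}
Suppose moreover that $t>\sigma_r$, $\varepsilon>0$ and
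$\norm{E^\rho_lc}{f^0_{r,\infty}}\le B2^{-\varepsilon l}$ for all $l\ge0$.
Then $b_j=2^{-jt}c_j$ satisfies $\norm{I^*b}{f^t_{r,o}}\lesssim B$.
\end{lem}
\begin{proof}
For \eqref{garsia} we use A.~Garsia's argument \cite{Gar}. Let $c$ have finite
support, and put $z_j=c_j^\rho$, $Z_j=z_0+\dots+z_j$, $Z=\sum z_j$ and
$\gamma=r/\rho>1$. Then
\[
 Z^\gamma\le\gamma\sum_jz_jZ_j^{\gamma-1}
 =\gamma\sum_j(Z_j^{\gamma-1}-Z_{j-1}^{\gamma-1})\sum_{i\ge j}z_i .
\]
The bracket is constant on each cube of $\cQ_j$. On such a cube the mean value
of the last sum is at most $H=\sum_l\sup_k(E_l^\rho c)_k^\rho$. Thus
$\int Z^\gamma\le\gamma\int Z^{\gamma-1}H$, whence
$\norm Z{L_\gamma}\le\gamma\norm H{L_\gamma}$. This implies \eqref{garsia}.

For the second part, choose $\beta\in\,]0,1]$ with $\beta<r$ and
$\sigma_\beta<t$. One has $E^1_kc\le2^{k\sigma_\beta}E^\beta_kc$ and
$E^1_kc\le2^{k\sigma_\rho}E^\rho_kc$. Since $E^\rho_lE^\rho_k=E^\rho_{l+k}$,
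the maximal theorem and the hypothesis give
\[
 \norm{E^\rho_lE^1_kc}{f^0_{r,\infty}}\lesssim
 B\min(2^{k\sigma_\beta},2^{k\sigma_\rho-\varepsilon l}).
\]
By \eqref{garsia},
$\norm{E^1_kc}{f^0_{r,o}}\lesssim(1+k)^{1/\rho}2^{k\sigma_\beta}B$. It remains
to sum over $k$ in the identity $2^{jt}(I^*b)_j=\sum_k2^{-kt}(E^1_kc)_j$.
\end{proof}

For $p\le1$, many small coefficients can instead be exchanged for a few large
ones.

\begin{lem}\label{sparse-lem}
Let $0<p\le1$, $0<q\le\infty$ and $s<\frac np$, and let $a\ge0$ have finite
support. There is a random sequence $b$ such that always
$\norm b{b^s_{p,q}}\lesssim\norm a{b^s_{p,q}}$, and such that
$(Ia)_Q^\rho\lesssim\E(I_\infty b)_Q^\rho$ for every $Q$.
\end{lem}
\begin{proof}
Put $U=Ia$ and $A_j=\sum_{i\le j}(\sum_{P\in\cQ_i}a_P^p)^{1/p}$. Then
$U_P\le A_j$ for $P\in\cQ_j$. Since $s<\frac np$, Hardy's inequality gives
\[
 \norm{(2^{j(s-n/p)}A_j)}{\ell_q}\lesssim\norm a{b^s_{p,q}} .
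\]

Take independent variables $\xi_P\in\{0,1\}$ with $\E\xi_P=a_P/U_P$, where
$\xi_P=0$ if $a_P=0$. Let $Z_j=\sum_{P\in\cQ_j}U_P^p\xi_P$. For $P\in\cQ_j$
put $b_P=U_P\xi_P$ if $Z_j\le3A_j^p$, and $b_P=0$ otherwise. This ensures the
bound on the quasi-norm of $b$.

Because $p\le1$ and $a_P\le U_P$, one has $\E Z_j\le A_j^p$. The variable
$Z_j-U_P^p\xi_P$ is independent of $\xi_P$, and it is at most $2A_j^p$ with
probability $\ge\frac12$. Hence $b_P=U_P$ with probability
$\ge a_P/(2U_P)$. For cubes of different levels these events are independent.

Let $U_Q>0$. The cubes $P\supseteq Q$ with $U_P\ge U_Q/2$ satisfy
$\sum a_P\ge U_Q/2$, and so $\sum a_P/U_P\ge\frac12$. Therefore
$(I_\infty b)_Q\ge U_Q/2$ with probability at least $1-e^{-1/4}$.
\end{proof}

\subsection{The criterion}

\begin{thm}\label{pos-thm}
Let $X$ and $Y$ be any spaces as in \eqref{XY}. Then \eqref{C2+} implies
\eqref{C2}, and \eqref{C3+} implies \eqref{C3}. Conversely, every
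$V\in M(X,Y)$ satisfies \eqref{C2+} if $t\ne0$, and \eqref{C3+} if $s\ne0$.

In particular, for $s\ne0$ and $t\ne0$ the operator in \eqref{TV} satisfies
\[
 \norm V{M(X,Y)}\approx\norm{T_V}{\bx\to\by}\quad\text{for all }V\in\cS'(\Rn).
\]
\end{thm}
\begin{proof}
The claims on \eqref{C2+} follow from Lemma~\ref{bump-lem},
Theorem~\ref{nec-thm} and \eqref{diag}. With $a$ from Lemma~\ref{dec-lem} one
has $\Lambda(g)\lesssim Ia$, so \eqref{C3+} implies \eqref{C3}. In view of
Theorem~\ref{main-thm}, it remains to prove \eqref{C3+} when $s\ne0$ and
$\norm V{M(X,Y)}=1$.

$1^\circ$ For $s<0$ the operator $I$ is bounded on $\bx$ by \eqref{hardy}, and
\eqref{diag} applies.

$2^\circ$ Let $0<s\le\sigma_p$, so that $p<1$ and $s<\frac np$. For
$X=B^s_{p,q}$ we combine Lemma~\ref{sparse-lem} with \eqref{supineq} and
\eqref{convex}. For $X=F^s_{p,q}$, \eqref{aprime} shows that \eqref{supineq}
holds on $f^s_{p,\infty}$, hence on $f^s_{p,p}=b^s_{p,p}$. The same argument
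then gives \eqref{C3+} on $f^s_{p,p}$, and \eqref{aprime} extends it to
$f^s_{p,\infty}$.

$3^\circ$ Let $s>\sigma_p$ and $X=B^s_{p,q}$. Since
$\norm{(E^1_la)_j}{L_p}\le2^{l\sigma_p}\norm{a_{j+l}}{L_p}$, the operator
$I^*$ is bounded on $\bx$. So Lemma~\ref{test-lem} applies.

$4^\circ$ Let $s>\sigma_p$ and $X=F^s_{p,q}$. For $0\le a\in f^s_{p,\infty}$
we use the notation of \eqref{acirc}, and fix a small $\delta>0$. A cube $P$
is called covered if
\[
 c_P\le\delta2^{ls/2}h_R\quad\text{for some }R\supseteq P,
 \quad\text{where } l=j(P)-j(R).
\]
In that case $a_P\le\delta2^{-ls/2}a^\circ_R$. Let $b$ be the restriction of
$a$ to the cubes that are not covered. Then
\begin{equation}\label{iter}
 Ia\le Ib+Ia^{(1)},\qquad a^{(1)}=\delta(1-2^{-s/2})^{-1}a^\circ .
\end{equation}
We take $\delta$ so small that
$\norm{a^{(1)}}{f^s_{p,\infty}}\le\frac12\norm a{f^s_{p,\infty}}$ for all $a$.

If $P\subseteq R$ is not covered, then
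$c_P^\rho\le F^{2\rho}(\delta2^{ls/2}h_R)^{-\rho}$ on $P$. So the sequence
$\tilde c_j=2^{js}b_j$ satisfies
$E^\rho_l\tilde c\le\delta^{-1}2^{-ls/2}h$. Lemmas~\ref{test-lem} and
\ref{thin-lem} now give
\[
 \norm{\lambda\,Ib}\by\lesssim\norm{I^*b}{f^s_{p,q}}
 \l\!\!\!\phantom{.}\lesssim\norm a{f^s_{p,\infty}} .
\]
Repeat \eqref{iter} with $a^{(1)}$ in place of $a$, and so on. The remainders
tend to $0$ entrywise. Hence $Ia\le\sum_kIb^{(k)}$, where
$\norm{\lambda\,Ib^{(k)}}\by\lesssim2^{-k}\norm a{f^s_{p,\infty}}$, and
\eqref{convex} yields \eqref{C3+}.
\end{proof}

\begin{rem}
Smoothness zero cannot be admitted in general. Let $X=Y=L_2=B^0_{2,2}$ and
$V=e^{ix\cdot\xi}$ with $|\xi|=2^{k-2}$, so that $\lambda=1$ on $\cQ_k$. Let
$a_Q=1$ for the subcubes of $[0,1[^n$ of level at most $k$, and $a_Q=0$
otherwise. Then $\norm a\bx=\sqrt{k+1}$ and $\norm{\lambda\,Ia}\by=k+1$,
although $\norm V{M(X,Y)}\approx1$.
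\end{rem}

\begin{rem}
The estimates \eqref{aprime} are a discrete form of the known fact that the
capacities of $F^s_{p,q}$ do not depend on $q$, cf.~\cite[Ch.~4]{AH}.
Lemma~\ref{sparse-lem} is related to Netrusov's comparison of Besov capacities
with contents of Hausdorff type \cite{Net89}.
\end{rem}

\section{Applications to Triebel--Lizorkin spaces}\label{F-sect}

In this section $X=F^s_{p,q}$ and $Y=F^t_{r,o}$. The conditions will be
expressed without test sequences. We put
\[
 \tfrac1u=\tfrac1r-\tfrac1p,\qquad \tfrac1\eta=(\tfrac1o-\tfrac1q)_+ .
\]

\subsection{The diagonal part}
Let $f^\tau_{\infty,\eta}$ be the sequence space with the quasi-norm
\[
 \sup_P\Bigl(\frac1{|P|}\sum_{Q\subseteq P}|Q|\,|2^{j(Q)\tau}c_Q|^\eta
 \Bigr)^{1/\eta},
\]
read as that of $b^\tau_{\infty,\infty}$ for $\eta=\infty$. Two known facts
are needed. For the pairing $\sum|Q|a_Qb_Q$, the K\"othe dual of
$f^\tau_{p,q}$ is $f^{-\tau}_{p',q'}$ if $1\le p<\infty$, and it is
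$b^{\sigma_p-\tau}_{\infty,\infty}$ if $p<1$; see \cite[Sect.~5]{FJ} and
\cite{Ver}. The entrywise product of two $f$-spaces is the $f$-space obtained
by adding the values of $\tau$, of $\frac1p$ and of $\frac1q$; see
\cite[Thm.~8.2]{FJ}.

Let $\fm(\bx,\by)$ be the space of sequences that multiply $\bx$ boundedly
into $\by$. By raising all sequences to a small power, the exponents can be
made larger than $1$. Then $\fm(\bx,\by)$ is the K\"othe dual of
$f^s_{p,q}\cdot f^{-t}_{r',o'}$. It follows for all exponents that
\begin{equation}\label{m}
 \fm(f^s_{p,q},f^t_{r,o})=
 \begin{cases}
  f^{t-s}_{u,\eta}&\text{for }r\le p,\\
  b^{t-s+n/p-n/r}_{\infty,\infty}&\text{for }r>p.
 \end{cases}
\end{equation}
Condition \eqref{C1} says that $\Lambda$ belongs to this space.

\subsection{The Carleson part}
For $P\in\cQ$ define, with the usual change for $o=\infty$,
\begin{equation}\label{mP}
 \begin{gathered}
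 B_P=\Bigl(\sum_{Q\subseteq P}(2^{j(Q)t}\lambda_Q)^o1_Q\Bigr)^{1/o},\\
 m(P)=\int B_P^r\,dx,\qquad \kappa_P=\ell(P)^{sp-n}m(P).
 \end{gathered}
\end{equation}
The set $\tilde P=\{(x,y)\mid0<y<B_P(x)^r\}\subset\R^{n+1}$ has measure
$m(P)$. These sets are nested or disjoint whenever the cubes are. Let
\[
 W=\Norm{(\kappa_P^{1/p}1_{\tilde P})_P}{\ell_{p'}},
\]
which is a potential of Wolff's type on $\R^{n+1}$. We define
\[
 \cW(s,p;t,r,o)=
 \begin{cases}
  \sup_P\ell(P)^{s-n/p}m(P)^{1/r}&\text{for }p\le\min(1,r),\\[1mm]
  \sup_Rm(R)^{-1/r'}
   \bigl(\sum_{P\subseteq R}\kappa_P^{p'-1}m(P)\bigr)^{1/p'}
   &\text{for }1<p\le r,\\[1mm]
  \norm W{L_u(\R^{n+1})}&\text{for }r<p.
 \end{cases}
\]
Cubes with $m(P)=0$ are omitted, and $\cW=\infty$ if some $m(P)$ is infinite.

\begin{prop}\label{W-prop}
For $s>0$ the best constant in \eqref{C3+} is $\approx\cW(s,p;t,r,o)$.
\end{prop}
\begin{proof}
Testing \eqref{C3+} on one cube shows that every $m(P)$ must be finite, so
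this is assumed.

$1^\circ$ We first show that \eqref{C3+} is equivalent to
\begin{equation}\label{tree}
 \Norm{\textstyle\sum a_P1_{\tilde P}}{L_r(\R^{n+1})}
 \le c\Bigl(\sum a_P^p\ell(P)^{n-sp}\Bigr)^{1/p}=c\norm a{f^s_{p,p}} .
\end{equation}
The function on the left equals $\sup_P(Ia)_P1_{\tilde P}$. By \eqref{aprime},
the quasi-norm of $a$ may therefore be replaced by that of $f^s_{p,\infty}$ in
both inequalities. After this, $a$ may be replaced by $a^\circ$ from
\eqref{acirc}. It thus suffices to compare the two left-hand sides when
\begin{equation}\label{A1}
 \sum_{P\subseteq S}a_P^{2\rho}|P|\lesssim a_S^{2\rho}|S|
 \quad\text{for all }S\in\cQ .
\end{equation}

Put $U=Ia$. We select the unit cubes $S$ with $a_S>0$. Within each selected
$S$ we then select its \emph{successors}, namely the maximal cubes
$S'\subset S$ with $U_{S'}>\Theta U_S$. By \eqref{A1} and Chebyshev's
inequality, the successors occupy at most half of $S$ when $\Theta\ge2$ is
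large. Let $C_S$ be the rest of $S$, and let $D_S$ be the union of $C_S$ and
the sets $C_{S'}$ of its successors. No point lies in more than two of the
$D_S$.

Suppose $f\ge0$ vanishes outside $S$ and is constant on each successor. For
$\varphi\ge0$ one then has $\int f\varphi\le2\int_{D_S}f\,\mathcal M\varphi$,
where $\mathcal M$ is the dyadic maximal operator. For any family $f_S$ of
such functions this implies
\begin{equation}\label{pyth}
 \int\Bigl(\sum_Sf_S^o\Bigr)^{r/o}\approx\sum_S\int f_S^r .
\end{equation}
Indeed, ``$\gtrsim$'' is obtained with $f=f_S^r$ and $\varphi=1$. The converse
is trivial for $o\ge r$. For $o<r$ it follows with $f=f_S^o$ from duality in
$L_{r/o}$ and the maximal theorem.

Now let $f_S$ be defined like $B_S$, but using only the cubes $Q$ for which
$S$ is the smallest selected cube containing $Q$. For these cubes
$U_S\le U_Q\le\Theta U_S$. So \eqref{pyth} gives, with sums over selected
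cubes,
\[
 \norm{\lambda\,Ia}\by^r\approx\sum_SU_S^r\int f_S^r,\qquad
 m(S)\approx\sum_{S'\subseteq S}\int f_{S'}^r .
\]
Since $U_S$ grows geometrically along chains of selected cubes,
\[
 \norm{\lambda\,Ia}\by^r\approx\sum_SU_S^rm(S)
 \approx\int\sup_PU_P^r1_{\tilde P},
\]
as required.

$2^\circ$ For $p\le\min(1,r)$, the best constant in \eqref{tree} is found by
testing on single cubes, because of the $p$-triangle inequality in $L_r$.

$3^\circ$ For $1<p\le r$, the dual form of \eqref{tree} is
\[
 \sum_P\kappa_P^{p'-1}m(P)(\av_{\tilde P}\varphi)^{p'}
 \le c^{p'}\norm\varphi{L_{r'}}^{p'},\qquad\varphi\ge0 .
\]
The choice $\varphi=1_{\tilde R}$ gives $\cW\le c$. Conversely, let $\Omega_k$
be the union of the sets $\tilde P$ with $\av_{\tilde P}\varphi>2^k$. We group
these $P$ under the maximal ones. As $p'\ge r'$, the left-hand side is at most
a constant times
\[
 \cW^{p'}\sum_k2^{kp'}|\Omega_k|^{p'/r'}
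 \le\cW^{p'}\Bigl(\sum_k2^{kr'}|\Omega_k|\Bigr)^{p'/r'}.
\]
The maximal theorem for the nested family $\{\tilde P\}$ completes this case.

$4^\circ$ For $r<p$ one has
\[
 \sum a_P1_{\tilde P}\le
 W\cdot\Bigl(\sum a_P^p\kappa_P^{-1}1_{\tilde P}\Bigr)^{1/p}.
\]
The last factor has $L_p$-quasi-norm at most $\norm a{f^s_{p,p}}$, so
H\"older's inequality gives \eqref{tree} with $c=\cW$.

For the converse we set $\kappa_P=0$ outside a finite set of cubes. If $p>1$,
let $\alpha_P=\kappa_P^{p'-1}$ and $a_P=\alpha_P(I\alpha)_P^{(r-1)/(p-r)}$,
and use
\[
 \sum_i\alpha_i(\alpha_0+\dots+\alpha_i)^{\gamma-1}\approx
 \Bigl(\sum_i\alpha_i\Bigr)^\gamma,\qquad\gamma>0 .
\]
If $p\le1$, let $a_S=\kappa_S^{1/(p-r)}$ on the principal cubes of $\kappa$,
and $a=0$ elsewhere. In both cases
\[
 \int\Bigl(\sum a_P1_{\tilde P}\Bigr)^r\approx\int W^u
 \approx\norm a{f^s_{p,p}}^p .
\]
So \eqref{tree} implies $\norm W{L_u}\lesssim c$, and monotone convergence
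removes the truncation.
\end{proof}

\begin{rem}
Inequalities such as \eqref{tree} are well known. Steps $3^\circ$ and
$4^\circ$ follow the testing conditions of N.~Arcozzi, R.~Rochberg and
E.~Sawyer \cite{ARS} and the Wolff potentials of C.~Cascante, J.~M.~Ortega and
Verbitsky \cite{COV}. For estimates like \eqref{pyth}, see \cite{HHL}. The
proofs have been included in order to cover all exponents.
\end{rem}

\subsection{The multiplier spaces}

\begin{thm}\label{F-thm}
Let $0<p,r<\infty$, $0<q,o\le\infty$ and $s\ne0$, and assume one of the
following:
\begin{itemize}
\item[(i)] $s>0$ and $t>\sigma_r$;
\item[(ii)] $p>1$, $r>1$ and $t<0$;
\item[(iii)] $p\le r\le1$ and $t<\sigma_r$.
\end{itemize}
Then $V\in M(F^s_{p,q},F^t_{r,o})$ if and only if all of the following hold:
\begin{itemize}
\item $\Lambda$ belongs to the space in \eqref{m};
\item $\cW(s,p;t,r,o)<\infty$, if $s>0$;
\item $\cW(-t,r';-s,p',q')<\infty$, in case \textup{(ii)};
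\item $\lambda\in\fm(f^s_{p,q},f^0_{1,1})$, in case \textup{(iii)}.
\end{itemize}
\end{thm}
\begin{proof}
By Theorems~\ref{main-thm} and \ref{pos-thm}, $V$ is a multiplier if and only
if \eqref{C1}, \eqref{C2} and \eqref{C3+} hold. For $s<0$, \eqref{C3+} follows
from \eqref{C1}, and for $s>0$ it is evaluated in Proposition~\ref{W-prop}. So
only \eqref{C2} has to be discussed, and it may be replaced by \eqref{C2+}
when $t\ne0$.

In case (i) we show that \eqref{C3+} implies \eqref{C2+}. For $0\le a\in\bx$
let $F$, $h$ and $a^\circ$ be as in \eqref{acirc}, and put
\[
 e_j=2^{jt}(\lambda a)_j,\qquad H=\sup_j2^{jt}(\lambda\,Ia^\circ)_j .
\]
By \eqref{C3+} and \eqref{aprime}, $\norm H{L_r}\le c\norm a\bx$. On
$R\in\cQ_j$ one has $a_{j+l}\le2^{-ls}a^\circ_RF/h_R$, hence
$e_{j+l}\le2^{-ls}HF/h_R$. The Cauchy--Schwarz inequality gives
\[
 (E^\rho_le)_R\le2^{-ls}(\av_RH^{2\rho})^{1/(2\rho)} .
\]
So \eqref{C2+} follows from the maximal theorem and Lemma~\ref{thin-lem}.

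Next let $t<0$. For $b\ge0$ the sequence $e_j=2^{jt}(I^*b)_j$ satisfies
$E^\rho_le\le E^1_le\le2^{lt}e$. By \eqref{garsia}, the quasi-norms
$\norm{I^*b}{f^t_{r,o}}$ are equivalent for all $o$, so we may take $o=r$. In
case (ii), duality then turns \eqref{C2+} into
\[
 \norm{\lambda\,Ib}{f^{-s}_{p',q'}}\le c\norm b{f^{-t}_{r',r'}},
\]
and Proposition~\ref{W-prop} applies. For $r=1$ one has
$\norm{I^*b}{f^t_{1,1}}\approx\norm b{f^0_{1,1}}$, which settles (iii) for
that value of $r$.

There remains (iii) with $p\le r<1$. The last condition then reads
$\lambda_Q\le c\,\ell(Q)^{\sigma_p-s}$. It follows from \eqref{C2} for a
single cube, since $\norm{\phi_Q}Y\ge\norm{\Psi_0(D)\phi_Q}{L_r}\approx|Q|$.

Conversely, under that condition $\lambda$ maps $\bx$ into
$f^{\sigma_p}_{p,\infty}$. Fix $\tau$ with $t<\tau<\sigma_r$. It suffices to
show that $I^*$ maps $f^{\sigma_p}_{p,\infty}$ into $f^\tau_{r,\infty}$. Let
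$d^S_P=\ell(P)^{\sigma_p}$ for $P\subseteq S$, and $d^S_P=0$ otherwise. By
\eqref{princ}, every $b\ge0$ in $f^{\sigma_p}_{p,\infty}$ satisfies
\[
 b\le2\sum_Sc_Sd^S,\qquad
 \sum_Sc_S^p|S|\lesssim\norm b{f^{\sigma_p}_{p,\infty}}^p .
\]
Moreover, $(I^*d^S)_P\lesssim\ell(P)^{\sigma_p}$ for $P\subseteq S$, and
$(I^*d^S)_P\lesssim|S|^{1/p}/|P|$ for $P\supset S$. Since
$\tau<\sigma_r\le\sigma_p$, this gives
$\norm{I^*d^S}{f^\tau_{r,\infty}}\lesssim|S|^{1/p}$. The $p$-triangle
inequality now yields \eqref{C2+}.
\end{proof}

\begin{cor}\label{F-cor}
Let $0<p<\infty$, $0<q\le\infty$ and $s\ne\sigma_p$, and use \eqref{mP} with
$(t,r,o)=(s,p,q)$. Then $V$ is a multiplier of $F^s_{p,q}$ if and only if
\begin{enumerate}
\item for $p>1$ and $s>0$: $V\in L_\infty$ and
 $\sum_{P\subseteq R}\kappa_P^{p'-1}m(P)\le c\,m(R)<\infty$ for all $R$;
\item for $p>1$ and $s<0$: $V$ is a multiplier of $F^{-s}_{p',q'}$;
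\item for $p\le1$ and $s>\sigma_p$: $V\in L_\infty$ and
 $\sup_P\kappa_P<\infty$;
\item for $p<1$ and $0<s<\sigma_p$: $V\in B^{\sigma_p-s}_{\infty,\infty}$ and
 $\sup_P\kappa_P<\infty$;
\item for $p<1$ and $s\le0$: $V\in B^{\sigma_p-s}_{\infty,\infty}$;
\item for $p=1$ and $s<0$: $\lambda\in f^{-s}_{\infty,q'}$.
\end{enumerate}
\end{cor}
\begin{proof}
Condition \eqref{C1} means $V\in L_\infty$, and this is implied by the
conditions in (4)--(6). So everything is contained in Theorem~\ref{F-thm},
except the value $s=0$ in (5). For that value the treatment of \eqref{C2} in
case (iii) remains valid. Moreover \eqref{C3+} holds for
$V\in B^{\sigma_p}_{\infty,\infty}$, because $I$ maps $f^0_{p,q}$ into
$f^{-\sigma_p}_{p,q}$.
\end{proof}

\begin{rem}
Items (1) and (3) correspond to the descriptions in \cite{MS,Net92,Sic}, but
here the lower bound on $s$ does not depend on $q$. For $q\ge1$, item (2) is
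the usual duality. For $s=0$ and $q=2$, item (5) is the classical description
of the multipliers of the local Hardy spaces.

On the remaining line $s=\sigma_p$, the multipliers are characterised by
Theorem~\ref{pos-thm} for $p<1$ and by Theorem~\ref{main-thm} for $p\ge1$. A
closed form of the conditions on this line is not obtained here.
\end{rem}

\end{document}
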